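\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.5in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rootvertex}{\varnothing}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Recurrence of the frog model with drift $1/3$]
{A short proof of recurrence for the frog model with drift $1/3$ on $d$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Tang and Wei proved that the minimal drift for recurrence of the
one-per-site frog model on the $d$-ary tree is at most $1/3$ for every
$d\ge2$. We give a short, self-contained proof, based on a recursion
involving only two subtrees and on one convexity inequality. The binary
tree is covered along with all other degrees, and the argument gives
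recurrence at every drift $p\ge1/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T_d$ be the infinite tree with root $\rootvertex$ in which every
vertex has $d\ge2$ children. The frog model $\FM(d,p)$ starts with one
frog $f_v$ at each vertex $v$, and only $f_\rootvertex$ is awake. Awake
frogs move independently in discrete time. From a non-root vertex a frog
steps to the parent with probability $p$, and otherwise to a uniformly
chosen child. From the root it steps to a uniformly chosen child. A
sleeping frog wakes when its vertex is first visited. The model is
\emph{recurrent} if the total number $V_{d,p}$ of visits to the root is
almost surely infinite.

For simple random walks, that is, for $p=1/(d+1)$, Hoffman, Johnson and
Junge \cite{HJJ} proved recurrence when $d=2$ and transience when
$d\ge5$. Beckman, Frank, Jiang, Junge and Tang \cite{BFJJT} then
introduced the minimal drift
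\[
p_d:=\inf\{p:\FM(d,p)\text{ is recurrent}\}
\]
and showed that $p_d\le0.4155$. Guo, Tang and Wei \cite{GTW} lowered this
bound to $1/3$. No smaller constant works for all $d$, since a first
moment estimate gives $p_2\ge1/3$.

The proof in \cite{GTW} has three parts. Loop erasure on a homogeneous
tree reduces the problem to a self-similar frog model. Two recursively
defined families of polynomials give an exact equation for the generating
function of that model. This equation is then compared with the one for
$d=2$, to which the analysis of \cite{HJJ} applies.

Two shorter routes have appeared since. Bailey, Junge and Liu \cite{BJL}
obtained the better bound $p_d\le5/17$ for $d\ge3$, using Poisson initial
conditions, a comparison theorem from \cite{JJ}, and a computer-assisted
estimate. Poly Mathews Jr.\ \cite{PM} proved by a coupling that the
self-similar model is monotone in $d$, which reduces the bound $1/3$ to
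the case $d=2$. Both routes use the loop-erasure reduction of \cite{GTW},
and both need \cite{HJJ} for the binary tree. Here we prove the bound
without using any of these results.

\begin{thm}\label{thm:main}
For all $d\ge2$ and $p\ge1/3$, the frog model $\FM(d,p)$ is recurrent. In
particular, $p_d\le1/3$ for all $d\ge2$.
\end{thm}

\begin{remark}
The first assertion is formally stronger than the second, because
monotonicity of recurrence in $p$ is, to our knowledge, still a
conjecture; see \cite{BFJJT,PM}.
\end{remark}

\subsection{Proof Strategy}
If $p\ge1/2$, then $f_\rootvertex$ alone visits the root infinitely
often. From now on we fix $d\ge2$ and $1/3\le p<1/2$, and set
\[
\rho=\frac{p}{1-p}\in[\tfrac12,1),\qquad
\alpha=\frac{(d-1)\rho}{d-\rho},\qquad
\beta=\frac{1-\rho}{d-\rho}.
\]
By the gambler's ruin formula, $\rho$ is the probability that a walk
started at a non-root vertex ever hits the parent of that vertex. All we
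need to know about $\alpha$ and $\beta$ is that
\begin{equation}\label{eqn:constants}
\alpha+d\beta=1,\qquad \alpha=\rho(1-\beta),\qquad 0<\beta\le\alpha .
\end{equation}

A \emph{ray} is an infinite path each of whose steps leads away from the
root. To each ray $\gamma$ that starts at a non-root vertex $v$, Section
\ref{sec:coupling} attaches a random variable $N(\gamma)$ with values in
$\{0,1,\dots,\infty\}$. It counts some of the frogs that leave the
subtree of $v$ for good once the frogs along $\gamma$ have been woken.

\begin{prop}\label{prop:compare}
The law of $N(\gamma)$ does not depend on $\gamma$, and $V_{d,p}$
stochastically dominates $N(\gamma)$.
\end{prop}

Put $g(x)=\E(x^{N(\gamma)})$ for $x\in(0,1)$, where $x^\infty=0$. It is
enough to prove that $g\equiv0$, and for this an exact equation for $g$
is unnecessary. In Section \ref{sec:recursion} we keep only two of the
$d$ branches below $v$ and obtain the following inequality.

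\begin{prop}\label{prop:recursion}
If $x\in(0,1)$ and $g(1-\rho+\rho x)\le z\le1$, then
\begin{equation}\label{eqn:recursion}
g(x)\le z\,(1-\alpha+\alpha x)\,g(1-\rho+\rho x)
      +(1-z)\,(\beta+\alpha x)\,g(\rho x).
\end{equation}
\end{prop}

In Section \ref{sec:recurrence} we show that \eqref{eqn:recursion}
improves any bound of the form $g(x)\le e^{-\lambda(1-x)}$, which forces
$g\equiv0$.

This plan, in which one follows the limiting rays of the walks, derives a
recursion, and repeatedly improves a Poisson bound on a generating
function, is due to \cite{HJJ}. For $d=2$, $p=1/3$ and the smallest
allowed $z$, the right side of \eqref{eqn:recursion} is their operator.
The constant $\alpha$ is the parameter $p^\ast$ of \cite{GTW}. Passing to
a bounded number of branches is an idea used for Poisson frogs in
\cite{BJL}, and waking a whole downward path at once is used in
\cite{PM}. Our simplification has three sources. A single coin toss at
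the root replaces the homogeneous tree and the auxiliary frog processes.
Inequality \eqref{eqn:recursion} replaces the polynomials of \cite{GTW},
and needs no coupling between different degrees. Finally, the convexity
inequality \eqref{eqn:convex} replaces the analysis of the operator in
\cite{HJJ}.

\section{Proof of Proposition \ref{prop:compare}: killing at the root}
\label{sec:coupling}

Sample the walks of all frogs in advance. Let each frog other than
$f_\rootvertex$ follow a \emph{killed walk}: the first time it is at the
root it is killed with probability $\alpha$, independently of everything
else, and if it survives this toss it is never killed. Shortening paths
wakes no additional frogs and creates no additional visits to the root.
So it suffices to bound the number of visits from below in this model.

Write $\T_d(v)$ for the subtree formed by $v$ and its descendants. A walk
\emph{settles in} $\T_d(v)$ if it is never killed and lies in $\T_d(v)$
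from some time on. Since $p<1/2$, its depth then tends to infinity. Hence
there is exactly one ray from $v$ such that the walk settles in $\T_d(w)$
for every $w$ on the ray, and we say that the walk \emph{settles along}
this ray. A walk that starts in $\T_d(v)$ and does not settle there
\emph{escapes} $\T_d(v)$. The killing probability was chosen so that the
chance of escaping does not depend on the depth of $v$.

\begin{lemma}\label{lem:escape}
Let $v$ be any vertex. A killed walk started in $\T_d(v)$ at distance
$k\ge0$ from $v$ escapes $\T_d(v)$ with probability $\alpha\rho^k$. If
$k=0$, it settles in the subtree of any given child of $v$ with
probability $\beta$.
\end{lemma}

\begin{proof}
We first treat $k=0$, by induction on the depth of $v$. A killed walk
started at the root faces its toss at time $0$, so its escape probability
is $\alpha$. Suppose that the escape probability at $v$ is $\alpha$, and
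let $w$ be a child of $v$. By symmetry, the walk from $v$ settles in
$\T_d(w)$ with probability $(1-\alpha)/d=\beta$. The walk from $w$
escapes $\T_d(w)$ exactly when it hits $v$ and then fails to settle in
$\T_d(w)$. It cannot be at the root before it hits $v$, so by the strong
Markov property this event has probability $\rho(1-\beta)=\alpha$. This
completes the induction. For general $k$, the walk must hit $v$ in order
to escape, and it does so with probability $\rho^k$.
\end{proof}

For $v\ne\rootvertex$ and $u\in\T_d(v)$, let $R_v(u)$ be the ray from $v$
along which the walk of $f_u$ settles, or the empty set if this walk
escapes $\T_d(v)$. Given a ray $\gamma$ from $v$, let $W(\gamma)$ be the
smallest subset of $\T_d(v)$ such that
\[
\gamma\subseteq W(\gamma)\qquad\text{and}\qquad
R_v(u)\subseteq W(\gamma)\ \text{ for all }u\in W(\gamma).
\]
Define
\[
N(\gamma):=\#\{u\in W(\gamma): f_u\text{ escapes }\T_d(v)\}.
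\]
Both $W(\gamma)$ and $N(\gamma)$ are determined by $\gamma$ and the
independent random sets $R_v(u)$, $u\in\T_d(v)$. If $w\in\T_d(v)$ and
$u\in\T_d(w)$, then $R_w(u)=R_v(u)\cap\T_d(w)$. Minimality therefore
gives
\begin{equation}\label{eqn:nested}
W(\gamma')\subseteq W(\gamma)\quad\text{for every ray }
\gamma'\subseteq W(\gamma).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
A walk from $u\in\T_d(v)$ stays in $\T_d(v)$ and is not killed until it
hits $v$. If it does hit $v$, then by Lemma \ref{lem:escape} and symmetry
$R_v(u)$ is empty with probability $\alpha$, and is otherwise a uniform
ray from $v$. This description of the law of $R_v(u)$ is preserved by
every isomorphism of rooted trees $\T_d(v)\to\T_d(v')$ with
$v,v'\ne\rootvertex$. Some such isomorphism carries any given ray from
$v$ to any given ray from $v'$, so the law of $N(\gamma)$ does not depend
on $\gamma$.

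Now let $\gamma$ be the ray, starting at a child $v$ of the root, along
which $f_\rootvertex$ settles. It is independent of the other walks, so
$N(\gamma)$ has the common law just found. The set of visited vertices is
connected and contains the root. It therefore contains $\gamma$, and it
contains $R_v(u)$ whenever it contains $u\in\T_d(v)$. Hence every frog in
$W(\gamma)$ is woken. Each of the $N(\gamma)$ frogs among them that
escape $\T_d(v)$ visits the root.
\end{proof}

\section{Proof of Proposition \ref{prop:recursion}: the two-branch inequality}
\label{sec:recursion}

Fix a ray $\gamma$ from $v\ne\rootvertex$. Removing $v$ leaves a ray
$\gamma_1$, which starts at a child $v_1$ of $v$.

\subsection{The first branch}
Consider the group made up of $f_v$ and the $N(\gamma_1)$ frogs from
$W(\gamma_1)$ that escape $\T_d(v_1)$. By \eqref{eqn:nested}, all its
members start in $W(\gamma)$. Say that a member goes \emph{up} if it
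escapes $\T_d(v)$, and \emph{sideways} if it settles in the subtree of a
sibling of $v_1$. By Lemma \ref{lem:escape}, the frog $f_v$ goes up with
probability $\alpha$, and goes neither up nor sideways with probability
$\beta$. Its walk is independent of those started in $\T_d(v_1)$.

Every other member goes either up or sideways. Condition on the sets
$R_{v_1}(u)$, $u\in\T_d(v_1)$. This determines the group and leaves the
walks independent. About a walk that escapes $\T_d(v_1)$, it reveals only
that the walk escapes. By Lemma \ref{lem:escape}, a member that started
$k$ levels below $v_1$ then goes up with conditional probability
\[
\frac{\alpha\rho^{k+1}}{\alpha\rho^k}=\rho .
\]
Let $U$ be the number of members that go up, and let $S$ be the event
that some member goes sideways. We have shown that
\begin{equation}\label{eqn:first}
\begin{aligned}
\E(x^U)&=(1-\alpha+\alpha x)\,g(1-\rho+\rho x),\\
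\E(x^U\mathbf 1_{S^c})&=(\beta+\alpha x)\,g(\rho x).
\end{aligned}
\end{equation}
The event $\{N(\gamma_1)=\infty\}$ contributes zero to both sides of each
identity, since $U=\infty$ almost surely on it.

\subsection{The second branch}
On $S$, take the first member that goes sideways, in some fixed
enumeration of the frogs. It settles along a ray $\gamma_2$ from a
sibling $v_2$ of $v_1$, and $\gamma_2\subseteq W(\gamma)$. Let $U'$ be
the number of frogs from $W(\gamma_2)$ that escape $\T_d(v)$. On $S^c$,
put $U'=0$. The variables $U$ and $U'$ count different frogs, so
\eqref{eqn:nested} gives
\[
N(\gamma)\ge U+U'.
\]

Condition on the walks started in $\{v\}\cup\T_d(v_1)$. They determine
$U$, $S$ and $\gamma_2$, and they are independent of the walks started in
the other branches. So on $S$ the conditional generating function of
$N(\gamma_2)$ is $g$. As in the first branch, each frog counted by
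$N(\gamma_2)$ escapes $\T_d(v)$ independently with probability $\rho$.
On $S$, the conditional expectation of $x^{U'}$ is therefore
$g(1-\rho+\rho x)\le z$. Thus
\[
g(x)\le\E(x^{U+U'})
\le\E\bigl(x^U(z\mathbf 1_S+\mathbf 1_{S^c})\bigr)
=z\,\E(x^U)+(1-z)\,\E(x^U\mathbf 1_{S^c}).
\]
Substituting \eqref{eqn:first} gives \eqref{eqn:recursion}. \qed

\section{The recurrence of $\FM(d,p)$ for $p\ge1/3$}
\label{sec:recurrence}

For $\mu\ge0$ and $x\in(0,1)$ we have
\begin{equation}\label{eqn:convex}
\frac{e^{-\mu x}-e^{-\mu}}{1-x}\le\frac{1-e^{-\mu(1+x)}}{1+x}.
\end{equation}
Indeed, the two sides are the averages of the convex function
$\varphi(s)=\mu e^{-\mu s}$ over $[x,1]$ and over $[0,1+x]$. These
intervals have the same midpoint $c$, and $\varphi(c-r)+\varphi(c+r)$ is
nondecreasing in $r\ge0$. So the average over the longer interval is at
least as large.

\begin{prop}\label{prop:improve}
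Let $\lambda\ge0$. If $g(x)\le e^{-\lambda(1-x)}$ for all $x\in(0,1)$,
then the same bound holds with $\lambda+\alpha e^{-\lambda}$ in place of
$\lambda$.
\end{prop}

\begin{proof}
Fix $x\in(0,1)$, and put $t=1-x$ and $\mu=(1-\rho)\lambda$. By
hypothesis,
\[
g(1-\rho+\rho x)\le e^{-\rho\lambda t}
\qquad\text{and}\qquad
g(\rho x)\le e^{-\lambda(1-\rho x)}=e^{-\lambda t}e^{-\mu x}.
\]
Since $\rho\ge1/2$, we have $\mu\le\lambda/2\le\rho\lambda$, so we may
take $z=e^{-\mu t}$ in \eqref{eqn:recursion}. With this choice
$ze^{-\rho\lambda t}=e^{-\lambda t}$ and
$(1-z)e^{-\mu x}=e^{-\mu x}-e^{-\mu}$. Hence
\begin{align*}
e^{\lambda t}g(x)
&\le 1-\alpha t+\alpha(1+x)\bigl(e^{-\mu x}-e^{-\mu}\bigr)
   &&\text{by \eqref{eqn:recursion} and }\beta\le\alpha,\\
&\le 1-\alpha t\,e^{-\mu(1+x)}
   &&\text{by \eqref{eqn:convex}},\\
&\le 1-\alpha t\,e^{-\lambda}
   &&\text{since }\mu(1+x)\le\lambda .
\end{align*}
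The last expression is at most $\exp(-\alpha e^{-\lambda}t)$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda_0=0$ and $\lambda_{n+1}=\lambda_n+\alpha e^{-\lambda_n}$.
This sequence increases to infinity, because a finite limit $\lambda$
would satisfy $\alpha e^{-\lambda}=0$. Starting from $g\le1$,
Proposition \ref{prop:improve} gives $g(x)\le e^{-\lambda_n(1-x)}$ for
every $n$. Hence $g\equiv0$ on $(0,1)$, which means that
$N(\gamma)=\infty$ almost surely. By Proposition \ref{prop:compare},
$V_{d,p}=\infty$ almost surely.
\end{proof}

\end{document}
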